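\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{typearea}

\newcommand{\cqfd}{\hfill $\square$}
\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\cA{{\cal A}}
\newcommand\cB{{\cal B}}
\newcommand\cC{{\cal C}}
\newcommand\cE{{\cal E}}
\newcommand\cG{{\cal G}}
\newcommand{\sect}[1]{\vskip10mm\centerline{\bf #1}\nopagebreak\vskip5mm}
\newcommand{\subsect}[1]{\vskip5mm{\bf #1}\par\nopagebreak\vskip4mm}
\newcommand{\head}[1]{\vskip4mm\noindent{\bf #1}}
\newcommand{\step}[1]{\vskip2mm\noindent\underline{#1}}

\begin{document}

\centerline{\bf \Large A Short Proof of the Furter--Maubach Theorem}

\vskip1mm

\centerline{\bf \Large on Semisimple Plane Polynomial Automorphisms.}

\vskip6mm

\centerline{Claude. Autonomous unpublished manuscript.}

\vskip10mm

\centerline{\bf Abstract.}

Furter and Maubach showed that the closed conjugacy classes of polynomial
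automorphisms of the complex plane are exactly the semisimple ones.
We give a short algebraic proof, based on a telescoping identity.
It needs no discussion of the eigenvalues and is valid over every
algebraically closed field.

\vskip4mm

\centerline{\bf Keywords.}

\vskip1mm

\centerline{Affine plane, Polynomial automorphisms, Conjugacy classes.}

\sect{I. INTRODUCTION.}

Let $k$ be an algebraically closed field, for instance $\C$.
We write $\cE:=k[X,Y]^2$ for the space of polynomial endomorphisms of the
plane $\A^2=k^2$, and $\cG \subseteq \cE$ for the group of automorphisms.
The degree of $f=(f_1,f_2)$ is the larger of $\deg f_1$ and $\deg f_2$.
Its $n$-th iterate is $f^n$, and its derivative at a point $\xi$ is the linear
map $f'(\xi)$. The conjugacy class of $f \in \cG$ is $\cC(f)$.

A matrix is semisimple when some polynomial with simple roots annihilates it,
and the same definition is made for automorphisms in \cite{Fu-Ma1}:
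$f \in \cG$ is {\it semisimple} if $p(f):=\sum_n p_nf^n$ vanishes for some
non-zero polynomial $p=\sum_n p_nT^n \in k[T]$ with simple roots.

For $Z \subseteq \cE$, let $Z_{\leq m}$ be the set of its elements of degree
at most $m$. The finite dimensional space $\cE_{\leq m}$ and its subsets carry
the Zariski topology. Following \cite{Sha}, a subset $Z$ of $\cG$ is
{\it closed} when $Z_{\leq m}$ is closed in $\cG_{\leq m}$ for each $m \geq 1$.

For $k=\C$, the next statement is the main theorem of \cite{Fu-Ma2}.

\head{Main Theorem.} An automorphism $f \in \cG$ is semisimple if and only if
$\cC(f)$ is closed in $\cG$.

\vskip4mm

The difficulty is to show that the eigenvalues cannot change when conjugates of
$(aX,bY)$ tend to a limit. Furter and Maubach distinguish three cases.
If $1$ is not an eigenvalue of the limit, they follow its isolated fixed point.
Otherwise they use a valuative criterion to compare the monoids generated by
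the eigenvalues, which settles the case of infinite order. For finite order they
add a convexity lemma and Brouwer's theorem. They also need constructibility,
in order to pass from the Zariski topology to the transcendental one.

Furter and Kraft \cite{Fu-Kr} later obtained the theorem in characteristic zero,
within their theory of ind-groups. Their study of semisimple classes
(\S 15.9) goes through actions of diagonalizable groups and a fixed point theorem
of Petrie and Randall \cite{P-R}. Blanc \cite{Bl} proved, in every characteristic,
that diagonalizable elements have closed classes in the subgroup of automorphisms
of Jacobian $1$. He also noted that the ``if'' part of the theorem holds over
any algebraically closed field.

Here the three cases and all their tools are replaced by one short lemma (3.1).
A telescoping sum gives a map $\Phi_h$ which intertwines $h$ with a linear map
and depends polynomially on $h$. Fixed points are then found by solving an
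equation $\Phi_h(\xi)=\eta$. Unlike $h(\xi)=\xi$, this equation is non-degenerate
whatever the eigenvalues are. The same sum also diagonalizes the semisimple
triangular automorphisms.

The sum $\Phi_h$ is modelled on the averaging formula of Bochner and Cartan
\cite{Bo,Ca}. Lemma 3.1 is an elementary form of the known principle that fixed
points of linearly reductive groups survive deformation (compare \cite{Fo}),
and the idea of comparing derivatives at fixed points is already in \cite{Fu-Ma2}.
The remaining steps are essentially known. We credit them as they occur and
prove them all, so that only the following classical facts are taken for granted.

\vskip3mm

(J) The group $\cG$ is generated by the group $\cA$ of affine automorphisms and
the group $\cB$ of triangular automorphisms $(aX+q(Y),bY+c)$, where
$a,b \in k^*$, $c \in k$, $q \in k[Y]$ (Jung and van der Kulk \cite{Ju,Ku}).

\vskip2mm

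(D1) On an irreducible variety, each irreducible component of the zero set of
$r$ regular functions has codimension at most $r$. In $\PP^r$, any $r$
hypersurfaces have a common point (\cite{Mu}, I.7).

\vskip2mm

(D2) If $\pi : W \to Z$ is a morphism of irreducible varieties, $\pi(W)$ contains
a non-empty open subset of $\overline{\pi(W)}$. If moreover some fiber of $\pi$
has an isolated point, then $\dim \overline{\pi(W)}=\dim W$ (\cite{Mu}, I.8).

\vskip3mm

Section II treats reduced words (see 2.1), the map $\Phi_h$ (see 2.2) and
diagonalization (see 2.3). Section III contains the lemma on limits (see 3.1)
and the proof of the theorem (see 3.2).

\sect{II. PLANE POLYNOMIAL AUTOMORPHISMS.}

\subsect{1. Reduced words.}

The three lemmas of this subsection come from \cite{F-M}, except for the degree
bound of lemma 2.2, which is a weak form of lemma 4.1 of \cite{Fu-Ma1}.

\head{Definition.} A composition $w_1 \circ \cdots \circ w_r$, with $r \geq 1$,
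is a reduced word of length $r$ if its letters lie alternately in
$\cA \setminus \cB$ and in $\cB \setminus \cA$, starting with either set.

\vskip3mm

Every $f \in \cG$ outside $\cA \cup \cB$ is a reduced word: use (J) and take an
expression with as few letters as possible.

\head{Lemma 2.1.} The degree of a reduced word is the product of the degrees of
its letters.

\head{Proof.} Let $(u,v) \in \cG$ and $(\tilde u,\tilde v):=w \circ (u,v)$.
If $w \in \cB \setminus \cA$ and $\deg u \leq \deg v$, then
$\deg \tilde u = \deg w \, \deg v > \deg \tilde v$.
If $w \in \cA \setminus \cB$ and $\deg u > \deg v$, then
$\deg \tilde u \leq \deg \tilde v = \deg u$, because the second component of $w$
involves $X$. Apply these two rules in turn, reading the word from right to left.
The starting pair is the last letter if it is affine, and $(X,Y)$ otherwise.
In either case both of its components have degree $1$. \cqfd

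\head{Lemma 2.2.} Each $f \in \cG$ satisfies one of the following assertions:

(i) $f=\varphi \circ t \circ \varphi^{-1}$ with $t \in \cB$, $\varphi \in \cG$
and $\deg \varphi \, \deg t \leq \deg f$;

(ii) $f$ is conjugate to a reduced word of even length.

\head{Proof.} If $f \in \cA \cup \cB$, then (i) holds with $\varphi$ linear,
since matrices can be triangularized. We argue by induction on the length of a
reduced word $f=w_1 \circ \cdots \circ w_r$, and may suppose $r$ odd and at
least $3$. Then $w_1$, $w_r$ and $s:=w_r \circ w_1$ all lie in $\cA$ or all lie
in $\cB$. Consider
\[ g:=w_1^{-1} \circ f \circ w_1 = w_2 \circ \cdots \circ w_{r-1} \circ s. \]
If $s \notin \cA \cap \cB$, this word is reduced and (ii) holds. Otherwise,
merging $s$ with $w_{r-1}$ gives a reduced word of length $r-2$, and
$\deg w_1 \, \deg g \leq \deg f$ by lemma 2.1. Apply the induction hypothesis
to $g$ and, in case (i), replace $\varphi$ by $w_1 \circ \varphi$. \cqfd

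\head{Lemma 2.3.} A reduced word of even length has a fixed point.

\head{Proof.} Up to conjugation, the word is
$\alpha_s \circ t_s \circ \cdots \circ \alpha_1 \circ t_1$ with
$\alpha_i \in \cA \setminus \cB$ and $t_i \in \cB \setminus \cA$.
It suffices to find points $\xi_i=(x_i,y_i)$, indexed modulo $s$, such that
$t_i(\xi_i)=\alpha_i^{-1}(\xi_{i+1})$. These are $2s$ equations in $2s$ unknowns.
Up to non-zero factors, their leading forms are
\[ y_i^{\deg t_i} \qquad \mbox{and} \qquad x_{i+1}+\lambda_i y_i+\mu_i y_{i+1}
\qquad (\lambda_i,\mu_i \in k), \]
since $\deg t_i \geq 2$ and the second component of $\alpha_i^{-1}$ involves $X$.
These forms vanish together only at the origin. The solution in $\PP^{2s}$
provided by (D1) is therefore not at infinity. \cqfd

\subsect{2. The intertwining map.}

\head{Definition.} Given $p=\sum_n p_nT^n \in k[T]$ and a linear map $L$ of the
plane, we set, for $h \in \cE$,
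\[ \Phi_h := \sum_{i,j \, \geq \, 0} p_{i+j+1} \; L^i \circ h^j . \]

\head{Lemma 2.4.} If $p(h)=p(L)=0$, then $\Phi_h \circ h = L \circ \Phi_h$.

\head{Proof.} As $L$ is linear, we have
\[ \Phi_h \circ h - L \circ \Phi_h
= \sum_n p_n \sum_{i+j=n-1} \left( L^i \circ h^{j+1} - L^{i+1} \circ h^j \right)
= \sum_n p_n \, (h^n-L^n)=0. \]
\cqfd

\head{Remarks.} 1. For $p=T^n-1$ and $L^n={\rm id}$, the map $L \circ \Phi_h$ is
the Bochner--Cartan sum $\sum_{j=0}^{n-1} L^{-j} \circ h^j$.

2. The simplicity of the roots of $p$ will be used through the formula
\begin{equation} \label{derivative}
\sum_{i,j \, \geq \, 0} p_{i+j+1} \, T^{i+j}=p'(T).
\end{equation}

\subsect{3. Semisimple automorphisms.}

Let $f^*$ be the operator $u \mapsto u \circ f$ on $k[X,Y]$. Since
$p(f)=(p(f^*)X,\,p(f^*)Y)$, an automorphism $f$ is semisimple exactly when $X$
and $Y$ are sums of eigenvectors of $f^*$. Products of eigenvectors being
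eigenvectors, this means that $f^*$ is diagonalizable. Hence semisimplicity is
invariant under conjugation, and every conjugate of a diagonal automorphism
$(aX,bY)$ is semisimple. The converse is proposition 2.3 of \cite{Fu-Ma2},
which we now obtain from lemma 2.4.

\head{Proposition 2.1.} If $f \in \cG$ is semisimple, then
$f=\psi \circ D \circ \psi^{-1}$ with $D$ diagonal, $\psi \in \cG$ and
$\deg \psi \leq \deg f$.

\head{Proof.} By lemma 2.1, the iterates of a reduced word of even length have
distinct degrees. They are linearly independent, so such a word is not semisimple.
Thus $f=\varphi \circ t \circ \varphi^{-1}$ as in lemma 2.2 (i), and
$t=(aX+q(Y),bY+c)$ is annihilated by some $p$ with simple roots.

We have $t^j=(a^jX+q_j(Y),\,b^jY+c_j)$ with $\deg q_j \leq \deg t$ and
$c_j \in k$, so $p(a)=p(b)=0$. Form $\Phi_t$ with $L=D:=(aX,bY)$.
By (\ref{derivative}),
\[ \Phi_t=\left( p'(a)X+\tilde q(Y),\; p'(b)Y+\tilde c \right)
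\quad \mbox{with } \deg \tilde q \leq \deg t, \ \tilde c \in k. \]
As $p'(a)p'(b) \neq 0$, this is a triangular automorphism whose inverse has degree
at most $\deg t$. Lemma 2.4 gives $t=\Phi_t^{-1} \circ D \circ \Phi_t$, and we take
$\psi:=\varphi \circ \Phi_t^{-1}$. \cqfd

\head{Lemma 2.5.} If $h \in \cG$ is conjugate to a linear map $D$, then $h$ has a
fixed point, and $h'(\xi)$ is similar to $D$ at every fixed point $\xi$.

\head{Proof.} Write $\chi \circ h=D \circ \chi$ with $\chi \in \cG$. Then $h$ fixes
$\chi^{-1}(0)$, and $\chi'(\xi)\,h'(\xi)=D\,\chi'(\xi)$ whenever $h(\xi)=\xi$. \cqfd

\vskip4mm

The polynomial in the next result is the one used for lemma 2.6 of \cite{Fu-Ma2}.

\head{Corollary 2.1.} Let $f=(aX,bY) \in \cG$ and $m \geq 1$. There is a non-zero
polynomial with simple roots which annihilates every element of $\cC(f)_{\leq m}$.

\head{Proof.} Let $p:=\prod_{\omega \in \Omega}(T-\omega)$, where $\Omega$ is the
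set of all $a^ib^j$ with $i,j \geq 0$ and $i+j \leq m$. By proposition 2.1, any
$h \in \cC(f)_{\leq m}$ is of the form $\psi \circ D \circ \psi^{-1}$ with
$\deg \psi \leq m$ and $D$ diagonal. By lemma 2.5, $D$ is similar to $f'(0)=f$.
Composing $\psi$ with a linear map, we may take $D=f$. The operator $p(f^*)$ kills
all monomials of degree at most $m$, so
$p(h) \circ \psi=(p(f^*)\psi_1,\,p(f^*)\psi_2)=0$. \cqfd

\sect{III. PROOF OF THE MAIN THEOREM.}

\subsect{1. Fixed points at the limit.}

The coefficients of $p(h)$ are polynomials in those of $h \in \cE_{\leq m}$.
So if $p$ annihilates every element of a subset $S$ of $\cE_{\leq m}$, it
annihilates every element of the closure $\overline S$.

\head{Lemma 3.1.} Let $S \subseteq \cE_{\leq m}$ be a set whose elements are all
annihilated by the same non-zero polynomial $p$ with simple roots.
If $g \in \overline S$ has a fixed point $\xi_0$, then some $h \in S$ has a fixed
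point $\xi$ such that $h'(\xi)$ is similar to $g'(\xi_0)$.

\head{Proof.} Set $L:=g'(\xi_0)$. Differentiating $p(g)=0$ at $\xi_0$ gives
$p(L)=0$. By lemma 2.4,
\begin{equation} \label{intertwine}
\Phi_h \circ h=L \circ \Phi_h \quad \mbox{for all } h \in \overline S.
\end{equation}
In particular, $L$ fixes the point $\eta:=\Phi_g(\xi_0)$. By (\ref{derivative}) we
have $\Phi_g'(\xi_0)=p'(L)$, which is invertible because $p$ and $p'$ are coprime.
Taking divided differences, one variable at a time, we can write
\begin{equation} \label{difference}
\Phi_h(\zeta)-\Phi_h(\xi)=M_h(\zeta,\xi)\,(\zeta-\xi)
\qquad (\zeta,\xi \in \A^2),
\end{equation}
where the $2 \times 2$ matrix $M_h(\zeta,\xi)$ is polynomial in $(h,\zeta,\xi)$ and
satisfies $M_h(\xi,\xi)=\Phi_h'(\xi)$.

Let $Z$ be an irreducible component of $\overline S$ containing $g$. The set
\[ W:=\left\{ (h,\xi) \in Z \times \A^2 \ : \ \Phi_h(\xi)=\eta, \
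\det M_h(h(\xi),\xi) \neq 0 \right\} \]
contains $(g,\xi_0)$. The lemma results from two claims.

\step{First claim.} If $(h,\xi) \in W$, then $h(\xi)=\xi$ and $h'(\xi)$ is similar
to $L$.

By (\ref{intertwine}), $\Phi_h(h(\xi))=L\eta=\eta=\Phi_h(\xi)$. As $M_h(h(\xi),\xi)$
is invertible, (\ref{difference}) forces $h(\xi)=\xi$. This invertible matrix is
then $\Phi_h'(\xi)$, and differentiating (\ref{intertwine}) at $\xi$ gives
$\Phi_h'(\xi)\,h'(\xi)=L\,\Phi_h'(\xi)$.

\step{Second claim.} There is a pair $(h,\xi) \in W$ with $h \in S$.

Let $W_0$ be an irreducible component of $W$ through $(g,\xi_0)$, and let
$\pi:W_0 \to Z$ be the projection. Since $W$ is defined by two equations in an open
subset of $Z \times \A^2$, we get $\dim W_0 \geq \dim Z$ from (D1).
By (\ref{difference}), $\xi_0$ is the only solution of $\Phi_g(\xi)=\eta$ in the
neighborhood of $\xi_0$ where $\det M_g(\xi,\xi_0) \neq 0$. So $(g,\xi_0)$ is
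isolated in its fiber. By (D2), $\pi(W_0)$ is dense in $Z$ and contains a non-empty
open subset of $Z$. Removing from this subset the other components of $\overline S$
leaves a non-empty open subset of $\overline S$, which must meet $S$. \cqfd

\head{Remark.} The roots have to be simple. The translations $(X+\varepsilon,Y)$,
$\varepsilon \neq 0$, are annihilated by $(T-1)^2$ and have the identity as a limit,
but none of them has a fixed point.

\subsect{2. The proof.}

($\Longrightarrow$) By proposition 2.1 we may take $f$ diagonal. Let
$g \in \cG_{\leq m}$ lie in the closure of $S:=\cC(f)_{\leq m}$. The polynomial of
corollary 2.1 annihilates the elements of $S$, hence also $g$. By proposition 2.1,
$g$ is conjugate to a diagonal automorphism $D$. By lemma 2.5, $g$ has a fixed point
at which its derivative is similar to $D$. By lemma 3.1, so does some $h \in S$.
But $h$ is conjugate to $f$, so its derivative there is also similar to $f$, by
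lemma 2.5 again. Thus $D$ is similar to $f$, and $g \in \cC(f)$.

\vskip5mm

($\Longleftarrow$) We use scalings, as in \cite{Fu-Ma2}. Suppose that $\cC(f)$ is
closed. If $(f_\varepsilon)_{\varepsilon \in k}$ is a family of automorphisms given
by polynomials in $\varepsilon,X,Y$, and if $f_\varepsilon \in \cC(f)$ for
$\varepsilon \neq 0$, then $f_0 \in \cC(f)$, since $k^*$ is dense in $k$.

\step{First step.} $\cC(f)$ contains a triangular automorphism.

By lemmas 2.2 and 2.3, we only have to treat the case where $f$ has a fixed point,
which we move to the origin. The family
$f_\varepsilon:=\varepsilon^{-1}f(\varepsilon X,\varepsilon Y)$ then shows that
$\cC(f)$ contains the linear automorphism $f'(0)$, which can be triangularized.

\step{Second step.} $\cC(f)$ contains a diagonal automorphism.

We may now take $f=(aX+q(Y),bY+c)$. Choose an integer $N>\deg f$. Conjugation by
$(\varepsilon^NX,\varepsilon Y)$ gives the family
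\[ f_\varepsilon=\left( aX+\varepsilon^Nq(Y/\varepsilon),\; bY+\varepsilon c \right), \]
for which $f_0=(aX,bY)$. So $f$ is conjugate to $(aX,bY)$ and is semisimple. \cqfd

\vskip5mm

\end{document}
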